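# Uniqueness of locally stable Gibbs point processes by swapping a cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baguley, Göbel and Pappik used spatial birth–death dynamics to prove that a locally stable pair potential of bounded range has exactly one Gibbs point process when $\lambda e^{L}\hat C<1$. We give a short proof that uses no dynamics. We take two independent samples, draw a random graph on their union, and exchange the samples on the components that meet a given window. The threshold then comes from counting paths. The same estimate proves existence, and a small addition removes the bounded-range assumption.

## 1. Introduction

Let $\phi:\mathbb R^d\times\mathbb R^d\to(-\infty,\infty]$ be symmetric and measurable. The energy of a finite set $\eta$ is $H(\eta)=\sum_{\{x,y\}\subset\eta}\phi(x,y)$, summed over unordered pairs of distinct points.

The potential is *locally stable* with constant $L\ge0$ if $H(\eta\cup\{x\})-H(\eta)\ge-L$ whenever $H(\eta)<\infty$. It has *range* $R>0$ if $\phi(x,y)=0$ whenever $|x-y|\ge R$. For an activity $\lambda\ge0$, put

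$$
p(x,y)=1-e^{-|\phi(x,y)|},\qquad \hat C=\sup_x\int_{\mathbb R^d}p(x,y)\,dy,\qquad z=\lambda e^L,\qquad \alpha=z\hat C .
$$

We assume throughout that $\phi$ is locally stable with constant $L$ and that $\hat C<\infty$.

**Theorem 1** (Baguley, Göbel and Pappik [1]). *If $\phi$ has bounded range and $\lambda<(e^L\hat C)^{-1}$, that is, $\alpha<1$, then there is exactly one Gibbs point process on $\mathbb R^d$ in the sense of Dobrushin, Lanford and Ruelle (DLR).*

### Previous results

The classical method of Penrose and Ruelle [14, 16] gives uniqueness for $\lambda<(e^{L+1}C)^{-1}$, where $C=\sup_x\int|1-e^{-\phi(x,y)}|\,dy\ge\hat C$; see [1, §6.1]. Procacci and Yuhjtman [15] used the constant $\hat C$ to prove analyticity of the pressure. Disagreement percolation with a Boolean model [11] gives a uniqueness condition in terms of the range rather than $\hat C$.

More is known when $\phi\ge0$:

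- Houdebert and Zass [12] obtained $\lambda<1/C$ under additional hypotheses.
- Betsch and Last [3] proved uniqueness whenever an associated random connection model is subcritical.
- Michelen and Perkins [13] reached $\lambda<e/C$.
- Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [10] reached a spectral threshold, which can be far larger, for exponentially decaying potentials.

These four results exclude attraction. To my knowledge, the only proof of Theorem 1 at full strength is the original one.

That proof constructs a spatial birth–death process and shows that it is non-explosive and reversible. It couples two such processes, proves that the coupling contracts, and bounds the spread of disagreements by hitting-time estimates. It then balances the running time against the size of the box. Existence is quoted from the literature.

### What is new

1. **A short proof of Theorem 1, including existence** (Sections 2–4). It consists of one symmetry of a finite sum and one first-moment bound. It uses nothing beyond basic measure theory and Kolmogorov's extension theorem.
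2. **An explicit mixing bound.** Changing the boundary condition at distance at least $nR$ from a set $\Delta$ changes the law in $\Delta$ by at most $2z|\Delta|\alpha^n$ (Proposition 2).
3. **Removal of the range assumption** (Theorem 3). This was proposed in [1, §6.2], possibly under extra decay conditions. None are needed. This part is not used in the proof of Theorem 1.

### The idea and its sources

Take two independent samples and colour each point by the sample it came from. Given the positions, the colours form an Ising model with couplings $-\phi/2$ and no external field away from the boundary. The Fortuin–Kasteleyn bond probability of this model is exactly $1-e^{-|\phi|}$. This explains the constant $\hat C$.

The ingredients are known for lattice systems. The bonds and the cluster flip are due to Fortuin and Kasteleyn [7], Swendsen and Wang [18], and Edwards and Sokal [6]. Proving uniqueness by exchanging parts of two independent samples goes back to van den Berg [2]. The two ideas are combined by Chayes, Machta and Redner [4], Sheffield [17] and Gandolfi [8]. Georgii and Häggström [9] used such bonds for continuum Potts models. The contribution here is to apply the combination to a continuum gas with a potential of either sign, where counting paths gives precisely the condition $\alpha<1$. No result from these papers is used below.

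## 2. Definitions and a moment bound

The definitions are the usual ones [1, 5]. A *configuration* is a locally finite subset of $\mathbb R^d$. The space of configurations carries the $\sigma$-field generated by the point counts in Borel sets. A configuration is *feasible* if $\phi(x,y)<\infty$ for all pairs of its distinct points.

The letters $\Delta,\Lambda$ denote bounded Borel sets, and $|\Lambda|$ is the volume. A function of the configuration is *local* if it depends only on the points in some bounded set. A probability measure is determined by its integrals of bounded local functions. We write $\|\mu-\nu\|_\Delta$ for the supremum of $|\mu(A)-\nu(A)|$ over events $A$ that depend only on the points in $\Delta$.

Define a reference measure on finite subsets of $\Lambda$ by

$$
\int F(\eta)\,d\eta=\sum_{k\ge0}\frac1{k!}\int_{\Lambda^k}F(\{x_1,\dots,x_k\})\,dx_1\cdots dx_k .
$$

Given a boundary configuration $\xi$, set

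$$
a(x)=\lambda\exp\Big(-\sum_{y\in\xi\setminus\Lambda}\phi(x,y)\Big),\qquad w(\eta)=e^{-H(\eta)}\prod_{x\in\eta}a(x),\qquad Z=\int w(\eta)\,d\eta .
$$

If $Z<\infty$, the finite-volume Gibbs measure is $\mu_\Lambda^\xi(d\eta)=Z^{-1}w(\eta)\,d\eta$. A probability measure $\mu$ *satisfies DLR in $\Lambda$* if $Z<\infty$ for $\mu$-almost every $\xi$ and, for all bounded measurable $f$,

$$
\mu(f)=\mu(\gamma_\Lambda f),\qquad\text{where}\quad \gamma_\Lambda f(\xi)=\int f\big(\eta\cup(\xi\setminus\Lambda)\big)\,\mu_\Lambda^\xi(d\eta).
$$

A *Gibbs point process*, or *Gibbs measure*, is a probability measure that satisfies DLR in every $\Lambda$. It is concentrated on feasible configurations, because $w(\eta)=0$ when $H(\eta)=\infty$. (The definition in [1] also allows multiple points, but the DLR equations give them probability zero.)

Local stability enters only through the following inequality. If $\xi$ is feasible, then

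$$
w(\eta\cup\{x\})\le z\,w(\eta)\qquad\text{for all finite }\eta\subset\Lambda\text{ and }x\in\Lambda\setminus\eta. \tag{1}
$$

Indeed, if $w(\eta)=0$, both sides vanish. Otherwise $\zeta=\eta\cup(\xi\setminus\Lambda)$ is feasible, and the ratio of the two weights is $\lambda\exp(-\sum_{y\in\zeta}\phi(x,y))$. This is at most $z$, by local stability applied to the finitely many points of $\zeta$ within distance $R$ of $x$.

It follows that $1\le Z\le e^{z|\Lambda|}$, so $\mu_\Lambda^\xi$ is well defined. We also get the standard Ruelle bound. Let $\sum^{\ne}$ denote a sum over ordered tuples of distinct points. For $\eta\sim\mu_\Lambda^\xi$ and measurable $F\ge0$,

$$
\mathbb E\sum^{\ne}_{x_1,\dots,x_k\in\eta}F(\mathbf x)
=\int_{\Lambda^k}F(\mathbf x)\,\frac1Z\int w(\eta\cup\{x_1,\dots,x_k\})\,d\eta\,d\mathbf x
\;\le\; z^k\int_{\Lambda^k}F(\mathbf x)\,d\mathbf x. \tag{2}
$$

The equality holds because a set of $m$ points contains $m!/(m-k)!$ such tuples. The inequality is (1) applied $k$ times.

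## 3. The swap

**Proposition 2.** *Let $\phi$ have range $R$, let $\Delta\subset\Lambda$, and let $\xi_+,\xi_-$ be feasible. Let $n\ge0$ be an integer such that every point of $S=(\xi_+\triangle\xi_-)\setminus\Lambda$ is at distance at least $nR$ from $\Delta$. Then*

$$
\big\|\mu_\Lambda^{\xi_+}-\mu_\Lambda^{\xi_-}\big\|_\Delta\le 2z|\Delta|\,\alpha^n .
$$

**Proof.** Write $a_\pm,w_\pm,Z_\pm$ for the quantities associated with $\xi_\pm$.

*Step 1: the graph.* Let $\eta_+\sim\mu_\Lambda^{\xi_+}$ and $\eta_-\sim\mu_\Lambda^{\xi_-}$ be independent. They are almost surely disjoint. Let $\omega=\eta_+\cup\eta_-$, and give each $x\in\eta_\pm$ the colour $\sigma_x=\pm1$. Since $\frac1{j!\,k!}=\frac1{(j+k)!}\binom{j+k}{j}$, the density of $(\omega,\sigma)$ with respect to $d\omega$ and counting measure on colourings is

$$
\frac{w_+(\eta_+)\,w_-(\eta_-)}{Z_+Z_-}=\frac1{Z_+Z_-}\prod_{x\in\omega}a_{\sigma_x}(x)\prod_{\substack{\{x,y\}\subset\omega\\ \sigma_x=\sigma_y}}e^{-\phi(x,y)} .
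$$

Call a pair $\{x,y\}\subset\omega$ *eligible* if $\sigma_x\sigma_y\,\phi(x,y)<0$. Thus an eligible pair either repels and has different colours, or attracts and has equal colours. Form a graph $G$ on $\omega$ by joining each eligible pair independently with probability $p(x,y)$.

Multiplying a pair's factor in the density by the probability that its edge is absent or present gives the following table.

| pair | factor | edge absent | edge present |
|---|---|---|---|
| $\phi>0$, equal colours | $e^{-\phi}$ | $e^{-\phi}$ | $0$ |
| $\phi>0$, different colours | $1$ | $e^{-\phi}$ | $1-e^{-\phi}$ |
| $\phi\le0$, equal colours | $e^{-\phi}$ | $1$ | $e^{-\phi}-1$ |
| $\phi\le0$, different colours | $1$ | $1$ | $0$ |

The weight of an absent edge does not depend on the colours. The joint density of $(\omega,\sigma,G)$ is therefore

$$
\frac1{Z_+Z_-}\prod_{x\in\omega}a_{\sigma_x}(x)\prod_{\{x,y\}\notin G}\min\{1,e^{-\phi(x,y)}\}\prod_{\{x,y\}\in G}\big|1-e^{-\phi(x,y)}\big|\,\mathbf 1\{\sigma_x\sigma_y\phi(x,y)<0\}, \tag{3}
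$$

where the last two products run over pairs in $\omega$.

*Step 2: the swap.* Let $K$ be the union of the components of $G$ that meet $\Delta$, and let $D=\{x\in\Lambda:a_+(x)\ne a_-(x)\}$. The set $K$ is determined by $(\omega,G)$.

Fix $(\omega,G)$ with $K\cap D=\varnothing$, and reverse all colours in $K$. This is a bijection on colourings. It preserves (3), because $a_+=a_-$ on $K$ and each edge has both ends in $K$ or neither. It exchanges $\eta_+\cap\Delta$ with $\eta_-\cap\Delta$, because $\omega\cap\Delta\subset K$.

Summing over $\sigma$ and $G$ and integrating over $\omega$, we get, for every event $A$,

$$
\mathbb P(\eta_+\cap\Delta\in A,\ K\cap D=\varnothing)=\mathbb P(\eta_-\cap\Delta\in A,\ K\cap D=\varnothing).
$$

Hence

$$
\big\|\mu_\Lambda^{\xi_+}-\mu_\Lambda^{\xi_-}\big\|_\Delta\le\mathbb P(K\cap D\ne\varnothing).
$$

*Step 3: counting paths.* If $K$ meets $D$, then $G$ contains a path of distinct points $x_0,\dots,x_m$ with $x_0\in\Delta$ and $x_m\in D$. Each edge is shorter than $R$, and $x_m$ is at distance less than $R$ from a point of $S$. So $nR<(m+1)R$, and $m\ge n$. It is therefore enough to bound $\mathbb EN$, where $N$ is the number of paths of distinct points $x_0,\dots,x_n$ in $G$ with $x_0\in\Delta$.

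Split these paths according to their colour sequence $s\in\{\pm1\}^{n+1}$. Given the two samples, distinct points $x_i\in\eta_{s_i}$ form a path with probability

$$
P_s(\mathbf x)=\prod_{i=1}^n p(x_{i-1},x_i)\,\mathbf 1\{s_{i-1}s_i\,\phi(x_{i-1},x_i)<0\}.
$$

For given positions $\mathbf x$, at most two sequences $s$ have $P_s(\mathbf x)\neq0$, because $s_0$ and the signs of $\phi$ along the path determine all the other colours. Applying (2) to each of the two independent samples gives

$$
\mathbb EN\le z^{n+1}\int_{\Delta\times\Lambda^n}\sum_sP_s(\mathbf x)\,d\mathbf x
\le 2z^{n+1}\int_{\Delta\times\Lambda^n}\prod_{i=1}^np(x_{i-1},x_i)\,d\mathbf x. \tag{4}
$$

Integrating out $x_n,\dots,x_1$ in turn bounds this by $2z^{n+1}|\Delta|\hat C^n=2z|\Delta|\alpha^n$. $\square$

## 4. Proof of Theorem 1

Let $\nu,\nu'$ be probability measures on feasible configurations that both satisfy DLR in $\Lambda$. Let $\Delta\subset\Lambda$ with $\operatorname{dist}(\Delta,\Lambda^c)\ge nR$. Averaging Proposition 2 over $\xi_+\sim\nu$ and $\xi_-\sim\nu'$ gives

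$$
\|\nu-\nu'\|_\Delta\le2z|\Delta|\,\alpha^n. \tag{5}
$$

**Uniqueness.** Two Gibbs measures satisfy (5) for every $\Delta$ and every $n$. Since $\alpha<1$, they agree on all local events, so they are equal.

**Existence.** Let $B_k$ be the ball of radius $k$ about the origin, and let $\nu_k=\mu_{B_k}^{\varnothing}$. This measure is concentrated on feasible configurations. It satisfies DLR in every $\Lambda\subset B_k$: for $\eta\subset\Lambda$ and $\zeta\subset B_k\setminus\Lambda$, the weight of $\eta\cup\zeta$ is the weight of $\zeta$ times the weight of $\eta$ with boundary configuration $\zeta$.

By (5), the sequence $(\nu_k)$ is Cauchy in $\|\cdot\|_\Delta$ for every $\Delta$. The limiting laws are consistent as $\Delta$ varies. Kolmogorov's extension theorem, applied to the configurations in the cells of a partition into unit cubes, gives a probability measure $\mu$ with $\|\nu_k-\mu\|_\Delta\to0$ for all $\Delta$. It is concentrated on feasible configurations, since feasibility can be checked ball by ball.

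Let $f$ be bounded and local. Since the range is bounded, $\gamma_\Lambda f$ is also a bounded local function on feasible configurations. Hence

$$
\mu(\gamma_\Lambda f)=\lim_k\nu_k(\gamma_\Lambda f)=\lim_k\nu_k(f)=\mu(f).
$$

Local functions determine a measure, so $\mu$ satisfies DLR in every $\Lambda$. This completes the proof of Theorem 1. $\square$

## 5. Removing the range assumption

We now allow unbounded range. As in [1], a boundary interaction that does not converge absolutely counts as $+\infty$. That is, $a(x)=0$ if $\sum_{y\in\xi\setminus\Lambda}|\phi(x,y)|=\infty$.

Inequality (1) still holds: either $a(x)=0$, or the sum in its proof is a limit of finite sums that are each at least $-L$. So (2), (3) and (4) hold as well.

**Theorem 3.** *If $\phi$ is locally stable with constant $L$, $\hat C<\infty$ and $\lambda e^L\hat C<1$, then there is exactly one Gibbs point process.*

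Define a measure $\kappa_\Delta$ on $\mathbb R^d$ by

$$
\int h\,d\kappa_\Delta=2\sum_{n\ge0}z^{n+1}\int_{\Delta\times(\mathbb R^d)^n}h(x_n)\prod_{i=1}^np(x_{i-1},x_i)\,dx_0\cdots dx_n\qquad(h\ge0).
$$

Its total mass is at most $2z|\Delta|/(1-\alpha)$.

**Lemma 4.** *Let $\Delta\subset\Lambda$, let $\xi_\pm$ be feasible, and let $S=(\xi_+\triangle\xi_-)\setminus\Lambda$. Then*

$$
\big\|\mu_\Lambda^{\xi_+}-\mu_\Lambda^{\xi_-}\big\|_\Delta\le\int q\,d\kappa_\Delta,\qquad\text{where}\quad q(x)=\sum_{y\in S}p(x,y).
$$

**Proof.** We replace the set $D$ in Step 2 by a random set of marked points.

Let $b=\min\{a_+,a_-\}$ and $T(x)=\sum_{y\in S}|\phi(x,y)|$. Then $b(x)\ge e^{-T(x)}a_\pm(x)$. This is trivial if $T(x)=\infty$. If $T(x)<\infty$, the two series defining $a_\pm(x)$ either both fail to converge absolutely, or both converge absolutely and differ by at most $T(x)$.

Construct $(\omega,\sigma,G)$ and $K$ as before. Almost surely $a_{\sigma_x}(x)>0$ for all $x\in\omega$. Mark each $x\in\omega$ independently with probability

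$$
1-\frac{b(x)}{a_{\sigma_x}(x)}\;\le\;1-e^{-T(x)}\;=\;1-\prod_{y\in S}\big(1-p(x,y)\big)\;\le\; q(x).
$$

In the joint density (3), the factor $a_{\sigma_x}(x)$ becomes $a_{\sigma_x}(x)-b(x)$ at a marked point and $b(x)$ at an unmarked point. The latter does not depend on the colour. So reversing the colours in $K$ preserves the density whenever $K$ contains no marked point.

As in Step 2, the distance between the two laws in $\Delta$ is at most the probability that $K$ contains a marked point. This is at most the expected number of paths of distinct points, of any length $n\ge0$, that start in $\Delta$ and end at a marked point. Insert the factor $q(x_n)$ in the computation (4) and sum over $n$ to obtain the bound $\int q\,d\kappa_\Delta$. $\square$

**Proof of Theorem 3.** Let $\mathcal M$ be the set of probability measures on feasible configurations under which the expected number of points in each $\Lambda$ is at most $z|\Lambda|$. By the one-point case of (2), $\mathcal M$ contains every $\nu_k$. By (2) and DLR, it contains every Gibbs measure. Put

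$$
\varepsilon_j(\Delta)=z\int\Big(\int_{B_j^c}p(x,y)\,dy\Big)\,\kappa_\Delta(dx).
$$

The inner integral is at most $\hat C$ and tends to $0$ for each $x$. Since $\kappa_\Delta$ is finite, $\varepsilon_j(\Delta)\to0$ as $j\to\infty$.

If $\nu,\nu'\in\mathcal M$ both satisfy DLR in $B_j\supset\Delta$, averaging Lemma 4 gives

$$
\|\nu-\nu'\|_\Delta\le2\varepsilon_j(\Delta).
$$

This replaces (5). As in Section 4, it proves uniqueness and shows that $\nu_k$ converges in every $\|\cdot\|_\Delta$ to a probability measure $\mu$ on feasible configurations. Passing to the limit in truncated point counts, and then removing the truncation by monotone convergence, shows that $\mu\in\mathcal M$.

It remains to check that $\mu$ satisfies DLR in each $\Lambda$. Let $f$ be local with values in $[0,1]$. Take $j$ so large that $\Lambda\subset B_j$ and $f$ depends only on the points in $B_j$. The function $g_j(\xi)=\gamma_\Lambda f(\xi\cap B_j)$ is local. Lemma 4, with $\Delta=\Lambda$ and boundary configurations $\xi$ and $\xi\cap B_j$, gives

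$$
\nu\big(|\gamma_\Lambda f-g_j|\big)\le\varepsilon_j(\Lambda)\qquad\text{for every }\nu\in\mathcal M .
$$

Thus $|\nu_k(f)-\nu_k(g_j)|\le\varepsilon_j(\Lambda)$ for $k\ge j$. Letting $k\to\infty$ and then using the last display with $\nu=\mu$, we obtain $|\mu(f)-\mu(\gamma_\Lambda f)|\le2\varepsilon_j(\Lambda)$. Now let $j\to\infty$. $\square$
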